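\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[theorem]{Example}
\numberwithin{equation}{section}

\def\bN{\mathbb N}
\def\bR{\mathbb R}
\def\bZ{\mathbb Z}
\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\cD{\mathcal D}
\def\cG{\mathcal G}
\def\cL{\mathcal L}
\def\cO{\mathcal O}
\def\cQ{\mathcal Q}
\def\fg{\mathfrak g}
\def\eps{\epsilon}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Symbolic calculi on every connected Lie group]
{Symbolic calculi of type $(\rho,\delta)$\\ on every connected Lie group}
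\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To any connected Lie group with a left-invariant sub-Laplacian we attach global symbol classes of type $(\rho,\delta)$, and we prove that they give a pseudo-differential calculus whenever $0\le\delta\le\rho\le1$ and $\delta<1$. Fischer's calculi on compact groups are a special case. On groups of polynomial growth the calculi are stable under inversion. We also determine exactly when they agree with H\"ormander's calculus in a chart. For an elliptic Laplacian and $\rho+\delta<1$, the calculus determines the group.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An operator on a Lie group $G$ can be frozen at each point into a left-invariant operator. This gives it a global symbol, which involves no chart. The present paper answers two questions about such symbols: on which groups do the $(\rho,\delta)$ estimates define a calculus, and when is that calculus the one given by local coordinates?

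Our starting point is a theorem of V.~Fischer \cite[Theorem 1.2]{F}, which builds on work of Ruzhansky, Turunen and Wirth \cite{RT,RTW}. For a compact connected group with a bi-invariant Laplacian, it states that the global classes form a calculus if $0\le\delta\le\rho\le1$ and $\delta<1$, and that this is H\"ormander's calculus if moreover $\rho>\delta$ and $\rho+\delta\ge1$. The introduction of \cite{F} suggests an extension to sub-Laplacians on type~I groups of polynomial growth, and names one obstacle: a sub-Laplacian is not central. We carry out this extension, with no assumption on the type, the growth or the unimodularity of the group.

Several other cases are known. The quantisation goes back to Taylor \cite{Ta}, and it was studied on unimodular type~I groups by M\u antoiu and Ruzhansky \cite{MR}. Operators modelled on Euclidean symbols were considered by Strichartz \cite{St} and, on unimodular groups, by Meladze and Shubin \cite{MS}. Fischer and Ruzhansky \cite{FR} constructed $(\rho,\delta)$ calculi on graded nilpotent groups, and our definition is modelled on theirs. Fermanian-Kammerer, Fischer and Flynn \cite{FFF} constructed a local symbolic calculus of type $(1,0)$ on filtered manifolds. Cardona and Ruzhansky \cite{CR} treated sub-Laplacians of step $r$ on compact groups, with $L^2$-boundedness for $\delta<\rho$ and for $\delta=\rho<1/r$. Their symbol estimates give the same weight to all directions, so their definition differs from ours when $r>1$.

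Let $G$ be a connected Lie group of positive dimension, with a left Haar measure. Let $X_1,\dots,X_d$ be linearly independent left-invariant vector fields generating its Lie algebra $\fg$. We set
$$
\cL=\sum_j X_j^*X_j,\qquad \Lambda=(1+\cL)^{1/2}.
$$
The sub-Laplacian $\cL$ equals $-\sum_jX_j^2$ if $G$ is unimodular, and it is elliptic exactly when the $X_j$ span $\fg$. We write $H^s$ for the Sobolev space with norm $\|f\|_s=\|\Lambda^sf\|_{L^2}$, and $H^\infty=\bigcap_sH^s$. For a word $I=(i_1,\dots,i_k)$, let $X^I=X_{i_1}\cdots X_{i_k}$ and $|I|=k$. The space $C_b^\infty$ consists of the smooth $f$ with every $X^If$ bounded. In the setting of \cite{F}, the next definition is \cite[Definition 1.1]{F}.

\begin{definition}\label{def_calculus}
A family $(\Psi^m)_{m\in\bR}$ of Fr\'echet spaces of continuous operators on $H^\infty$ is a \emph{calculus} if:
\begin{enumerate}
\item $\Psi^m$ embeds continuously in $\Psi^{m'}$ for $m\le m'$;
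\item composition maps $\Psi^{m_1}\times\Psi^{m_2}$ continuously to $\Psi^{m_1+m_2}$;
\item the formal adjoint maps $\Psi^m$ continuously to itself;
\item $\Psi^m$ contains $\sum_{|I|\le m}f_IX^I$ for $m\in\bN_0$ and $f_I\in C_b^\infty$;
\item $\Psi^m$ embeds continuously in the bounded operators $H^{s+m}\to H^s$, for every $s\in\bR$.
\end{enumerate}
\end{definition}

Our classes $\Psi^m_{\rho,\delta}(G,\cL)$ are defined in Section \ref{sec_def}. We say that they \emph{agree with H\"ormander's classes in a chart} $\Phi:U\to\bR^n$ if, for every $m$, an operator whose Schwartz kernel is compactly supported in $U\times U$ lies in $\Psi^m_{\rho,\delta}(G,\cL)$ exactly when its transport by $\Phi$ lies in $\Psi^m_{\rho,\delta}(\bR^n)$. A diffeomorphism between open subsets of Lie groups is called \emph{affine} if it carries right-invariant vector fields to right-invariant vector fields.

\begin{theorem}\label{thm_main}
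Let $G$ and $\cL$ be as above, and let $0\le\delta\le\rho\le1$ with $\delta<1$.
\begin{enumerate}
\item The classes $\Psi^m_{\rho,\delta}(G,\cL)$, $m\in\bR$, form a calculus.
\item Suppose that $G$ has polynomial growth. Then $\Lambda^m\in\Psi^m_{1,0}(G,\cL)$ for all $m$. If $T\in\Psi^m_{\rho,\delta}(G,\cL)$ is bijective from $H^{s+m}$ to $H^s$ for all $s$, then $T^{-1}\in\Psi^{-m}_{\rho,\delta}(G,\cL)$.
\item The classes agree with H\"ormander's classes in a given chart with connected domain if and only if $\cL$ is elliptic and one of the following holds:
$$
\text{\rm(a)}\ \ \rho+\delta\ge1;\qquad\qquad
\text{\rm(b)}\ \ G\text{ is abelian and the chart is affine.}
$$
\item Suppose that $\rho+\delta<1$. Let $(G',\cL')$ be a second pair, with $\cL$ and $\cL'$ elliptic. Any diffeomorphism $G\to G'$ carrying $\Psi^0_{\rho,\delta}(G,\cL)$ into $\Psi^0_{\rho,\delta}(G',\cL')$ is an isomorphism of Lie groups followed by a translation.
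\end{enumerate}
\end{theorem}

For compact $G$ and bi-invariant $\cL$ our classes are those of \cite{F}, see Example \ref{ex_compact}. So Theorem \ref{thm_main} contains Fischer's theorem, and it says more even in that setting. Part (3) adds the borderline $\rho=\delta\ge\frac12$, and it shows that on a non-abelian group the agreement fails in \emph{every} chart when $\rho+\delta<1$. The range of $(\rho,\delta)$ in Part (1) cannot be enlarged, since $L^2$-boundedness fails on $\bR^n$ for $\delta>\rho$ and for $\delta=1$ \cite{Ho,Ch}. On tori, the sufficiency of (b) goes back to McLean \cite{Mc}. A phenomenon related to Part (4) is the dependence of Safarov's classes on a linear connection \cite{Sa,GR}. Asymptotic expansions are not part of Definition \ref{def_calculus}, and we do not treat them.

The proof does not rest on pointwise kernel estimates or on representation theory. We first characterise the operators by mapping properties, in the spirit of Beals \cite{Be} and of \cite[Section 8]{F}. Both directions come from one estimate, Lemma \ref{lem_glue}, which glues operators on balls of radius $\lambda^{-\delta}$ at frequency $\lambda$. Adjoints, products and inverses are then handled by algebraic identities. We borrow the rescaled charts of \cite{NSW}, the separation of variables by Fourier series of \cite{CM}, and the freezing of coefficients by Sobolev embedding of \cite[Theorem 10.5.5]{RT}. Obtaining the decay of an inverse from commutators is also a classical idea, see \cite{Be,Ja}.

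Section \ref{sec_prelim} collects preliminaries and Section \ref{sec_def} defines the classes. Their first properties are in Section \ref{sec_first}, and the characterisation is proved in Section \ref{sec_char}. Section \ref{sec_calc} treats adjoints, products and inverses. Section \ref{sec_horm} contains the comparison with H\"ormander's classes. The powers of $\Lambda$ are studied in Appendix \ref{sec_powers}.

\medskip
\noindent\textbf{Notation:}
$\cD=C_c^\infty(G)$, $n=\dim G$, $e$ is the neutral element, $(t)_+=\max(t,0)$ and $\langle\nu\rangle=1+|\nu|$. For $Y\in\fg$, the right-invariant field equal to $Y$ at $e$ is $\tilde Y$. We write $\|T\|_{s\to t}$ for the norm of $T:H^s\to H^t$, and $\ad_ST=ST-TS$. Throughout, $0\le\delta\le\rho\le1$ and $\delta<1$.

\section{Preliminaries}\label{sec_prelim}

\subsection{Sobolev spaces}

We have $X_j^*=-X_j+\beta_j$ with real constants $\beta_j$. We use the following standard facts, see \cite{ER,BPTV}. The operator $\cL$ is essentially self-adjoint on $\cD$, and $\cD$ is dense in every $H^s$. For $k\in\bN_0$,
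\begin{equation}\label{eq_sob}
H^k=\{f:X^If\in L^2\text{ for }|I|\le k\},\qquad
\|f\|_k\simeq\sum_{|I|\le k}\|X^If\|_0.
\end{equation}
Left translations are unitary on each $H^s$.

Let $\cO^m$ be the space of operators on $H^\infty$ with $\|T\|_{s+m\to s}<\infty$ for all $s\in\bR$. By interpolation the integers $s$ suffice, so $\cO^m$ is a Fr\'echet space. By \eqref{eq_sob}, duality and interpolation, $X_j\in\cO^1$ and $C_b^\infty\subset\cO^0$. For $j\in\bN_0$, let $P_j=1_{[2^j,2^{j+1})}(\Lambda)$.

\begin{lemma}\label{lem_dyadic}
Let $T:H^\infty\to\cD'$ be linear and continuous. If $\|TP_j\|_{0\to t}\le C_t2^{j(m+t)}$ for all $j$ and all $t\in\bR$, then $T\in\cO^m$ and $\|T\|_{s+m\to s}\lesssim C_{s-1}+C_{s+1}$.
\end{lemma}

\begin{proof}
Taking $t=s\pm1$ gives
$$
2^{is}\|P_iTP_j\|_{0\to0}\,2^{-j(s+m)}\lesssim(C_{s-1}+C_{s+1})2^{-|i-j|}.
$$
Since $f=\sum_jP_jf$ in $H^\infty$, Schur's test applies.
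\end{proof}

For $0<\eps\le1$, let $\Lambda_\eps=\max(1,\eps\Lambda)$, and let $H^s_\eps$ be $H^s$ with the norm $\|f\|_{s,\eps}=\|\Lambda_\eps^sf\|_0$. It follows from \eqref{eq_sob} that, uniformly in $\eps$,
\begin{equation}\label{eq_sobeps}
\|f\|_{k,\eps}\simeq\sum_{|I|\le k}\|(\eps X)^If\|_0,\qquad k\in\bN_0.
\end{equation}

\subsection{The group at small scales}

Let $\fg_l$ be the span of the brackets of the $X_j$ of length at most $l$. Choose a basis $Y_1,\dots,Y_n$ of $\fg$ and integers $w_i\ge1$ with $\fg_l=\operatorname{span}\{Y_i:w_i\le l\}$ for all $l$. Set
$$
r=\max_iw_i,\quad Q=\sum_iw_i,\quad[\alpha]=\sum_iw_i\alpha_i,\quad
E_\eps(v)=\exp\Big(\sum_i\eps^{w_i}v_iY_i\Big).
$$
After shrinking the $Y_i$, we may assume that $E_1$ is a diffeomorphism on a neighbourhood of $[-4,4]^n$. We put $B_\eps=E_\eps((-1,1)^n)$ and $d_\eps x=\eps^{-Q}dx$. Note that $E_\eps(v)^{-1}=E_\eps(-v)$.

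\begin{lemma}\label{lem_scaling}
In the coordinates $v\in[-4,4]^n$ given by $E_\eps$:
\begin{itemize}
\item $(\eps X)^I$ is a combination of the $\partial_v^\alpha$ with $|\alpha|\le|I|$;
\item $\partial_v^\alpha$ is a combination of the $(\eps X)^I$ with $|I|\le r|\alpha|$;
\item $d_\eps x=J_\eps(v)\,dv$.
\end{itemize}
The coefficients and the functions $J_\eps^{\pm1}$ are bounded in $C^\infty$, uniformly in $\eps\in(0,1]$.
\end{lemma}

\begin{proof}
Since $[\fg_l,\fg_{l'}]\subset\fg_{l+l'}$, the structure constants of the basis $(\eps^{w_i}Y_i)$ are bounded. The left-trivialised differential of $E_\eps$ is the matrix, in this basis, of $(1-\mathrm e^{-\ad V})/\ad V$, where $V=\sum_i\eps^{w_i}v_iY_i$. It is therefore bounded in $C^\infty$. Its determinant is a fixed multiple of $J_\eps(v)=J_1(\eps^{w_1}v_1,\dots,\eps^{w_n}v_n)$, which is bounded below. So the inverse matrix is bounded in $C^\infty$ too. Finally, $\eps X_j$ is a fixed combination of the $\eps Y_i$ with $w_i=1$, and $\eps^{w_i}Y_i$ is a combination with bounded coefficients of the $(\eps X)^I$ with $|I|\le w_i$.
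\end{proof}

For $u\in C_c^k(B_\eps)$ we write $[u]_k$ for the $C^k$ norm of $u\circ E_\eps$ on $(-1,1)^n$.

\begin{lemma}\label{lem_repro}
For each $k$ there are $M$ and $C$ with the following property. For every $\eps\in(0,1]$ there are $u_I\in C_c^k(B_\eps)$ with $[u_I]_k\le C$ such that
$$
\varphi(e)=\sum_{|I|\le M}\int u_I(z)\,(\eps X)^I\varphi(z)\,d_\eps z,\qquad\varphi\in C^\infty(G).
$$
\end{lemma}

\begin{proof}
The function $\Gamma(v)=\prod_i(v_i)_+^{k+1}/(k+1)!$ is $C^k$, and $\partial^\gamma\Gamma$ is the Dirac mass at $0$ for $\gamma=(k+2,\dots,k+2)$. Take $\zeta_0\in C_c^\infty((-1,1)^n)$ equal to $1$ near $0$. Then $\varphi(e)=(-1)^{|\gamma|}\int\Gamma\,\partial^\gamma(\zeta_0\cdot\varphi\circ E_\eps)\,dv$. Expand the derivative and apply Lemma \ref{lem_scaling}.
\end{proof}

With $\eps=1$ and left translations, this gives a continuous inclusion $H^\infty\subset C_b^\infty$.

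Let $D_\alpha\varphi(x)=\frac1{\alpha!}\partial_v^\alpha\varphi(xE_1(v))|_{v=0}$. This operator is a multiple of a symmetrised product of the $Y_i$. Hence it is a linear combination of the $X^I$ with $|I|\le[\alpha]$.

\begin{lemma}\label{lem_vanish}
For $q\in C^\infty(G)$ and $a\in\bN_0$, the following are equivalent:
\begin{enumerate}
\item $X^Iq(e)=0$ for $|I|<a$;
\item $D_\alpha q(e)=0$ for $[\alpha]<a$;
\item $q(E_1(v))=O(\|v\|^a)$ as $v\to0$, where $\|v\|=\max_i|v_i|^{1/w_i}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have just seen that (1) implies (2). Taylor's formula shows that (2) and (3) are equivalent. They imply $q\circ E_\eps=O(\eps^a)$ in $C^\infty([-4,4]^n)$. Lemma \ref{lem_scaling} then gives $\eps^{|I|}X^Iq(e)=O(\eps^a)$, which implies (1).
\end{proof}

In this case we say that $q$ \emph{vanishes to order $a$}. The order is unchanged by $z\mapsto z^{-1}$, it adds under products, and $X_j$ and $\tilde X_j$ lower it by at most one. We set $q_0=1$, and for $\alpha\ne0$ we fix $q_\alpha\in\cD$ with $q_\alpha(E_1(v))=v^\alpha$ on $[-1,1]^n$.

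We also fix two non-negative functions $\chi,\theta\in C_c^\infty(B_1)$, invariant under inversion, with $\chi\le1$, $\chi=1$ near $e$ and $\int\theta=1$. Thus $\int\theta(g^{-1}x)\,dg=1$ for all $x$.

\subsection{The group at large scales}

Let $|z|$ be the distance from $e$ to $z$ in a left-invariant Riemannian metric. We set
$$
\omega(z)=1+|z|\ \text{ if $G$ has polynomial growth},\qquad
\omega(z)=\mathrm e^{|z|}\ \text{ otherwise}.
$$
This weight is symmetric and submultiplicative. There is an integer $N_0\ge1$ such that
\begin{equation}\label{eq_N0}
\int\omega^{-N_0}\,dz<\infty,\qquad\|\Ad z\|\lesssim\omega(z)^{N_0}.
\end{equation}
Only the bound on $\Ad$ for polynomial growth needs a comment. In that case all eigenvalues of all $\Ad z$ have modulus one \cite{Gu,Je}. On each irreducible subquotient of $\fg_{\mathbb C}$ the traces are then bounded, so the action is bounded by Burnside's theorem. Thus $\Ad$ is block triangular with unitary diagonal blocks in a suitable basis. A product of $l$ such matrices from a compact set has norm $O(l^{n-1})$.

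For $h\in C^\infty(G\times G)$, let
$$
\|h\|_{(k,N)}=\max_{|I|+|J|\le k}\ \sup_{x,y}\ \omega(x^{-1}y)^{-N}|X_x^IX_y^Jh(x,y)|.
$$
For $q\in C^\infty(G)$, the notation $\|q\|_{(k,N)}$ refers to $h(x,y)=q(x^{-1}y)$. It measures the derivatives $\tilde X^IX^Jq$. We call $q$ \emph{moderate} if for each $k$ some $\|q\|_{(k,N)}$ is finite. We denote by $\cQ_a$ the space of moderate functions vanishing to order $a$.

Fix a common multiple $b>Q$ of the numbers $2w_i$.

\begin{lemma}\label{lem_p}
There is $p\in\cQ_b$, invariant under inversion, with $p\simeq\omega^{N_0}$ outside each neighbourhood of $e$, such that $p_\eps=1+\eps^{-b}p$ satisfies, uniformly in $\eps\in(0,1]$,
\begin{gather*}
|(\eps\tilde X)^I(\eps X)^Jp_\eps|\le C_{I,J}\,p_\eps,\qquad
\int p_\eps^{-1}\,d_\eps z\le C,\\
p_\eps(zz')\simeq p_\eps(z)\quad\text{for }z\in G,\ z'\in B_\eps.
\end{gather*}
\end{lemma}

\begin{proof}
Let $\Omega(z)=\iint\theta(z_1)\theta(z_2)\,\omega(z_1zz_2)^{N_0}dz_1dz_2$. Then $\Omega\simeq\omega^{N_0}$ and $|\tilde X^IX^J\Omega|\lesssim\Omega$. With $z=E_1(v)$ on $\supp\chi$, set
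$$
p(z)=\chi(z)\sum_iv_i^{b/w_i}+(1-\chi(z))\big(\Omega(z)+\Omega(z^{-1})\big).
$$
Near $e$ we have $p\simeq\|v\|^b$ and $|\tilde X^IX^Jp|\lesssim\|v\|^{(b-|I|-|J|)_+}$. Away from $e$ we have $|\tilde X^IX^Jp|\lesssim p$. This gives the first estimate. The integral is at most a constant times
$$
\int_{\bR^n}(1+\|v\|^b)^{-1}dv+\eps^{b-Q}\int\omega^{-N_0}dz.
$$
By the first estimate and Lemma \ref{lem_scaling}, $v\mapsto\log p_\eps(zE_\eps(v))$ has bounded gradient. This gives the last estimate.
\end{proof}

\section{The symbolic calculus}\label{sec_def}

\subsection{Symbols and quantisation}

\begin{definition}
A \emph{symbol} is a family $\sigma=(\sigma(x))_{x\in G}$ of left-invariant operators
$$
\sigma(x)f(y)=\langle\kappa_x,f(y\,\cdot)\rangle,\qquad f\in\cD,
$$
where $x\mapsto\kappa_x\in\cD'$ is smooth. Its \emph{quantisation} is $\Op(\sigma)f(x)=(\sigma(x)f)(x)$.
\end{definition}

Every continuous operator $T:\cD\to C^\infty(G)$ has a unique symbol, given by $\langle\kappa_x,\varphi\rangle=T(\varphi(x^{-1}\cdot))(x)$. Its Schwartz kernel is $K(x,y)=\kappa_x(x^{-1}y)$. On a compact group, the Fourier transform turns $\sigma(x)$ into the matrices $\sigma(x,\pi)$ of \cite{RT,F}, and $\Op$ is the quantisation used there.

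\subsection{Difference operators and symbol classes}

For $h\in C^\infty(G\times G)$, let $h\odot T$ be the operator with Schwartz kernel $hK$, that is,
$$
(h\odot T)f(x)=T\big(h(x,\cdot)f\big)(x).
$$
For $q\in C^\infty(G)$, the \emph{difference operator} $\Delta_q$ is defined by $\Delta_qT=q(x^{-1}y)\odot T$. It replaces $\kappa_x$ by $q\kappa_x$. In particular it acts on each operator $\sigma(x)$, and $\Delta_q\Op(\sigma)=\Op(\Delta_q\sigma)$. We write $X^I\sigma$ for the symbol with kernel $X_x^I\kappa_x$.

\begin{definition}\label{def_classes}
A symbol $\sigma$ belongs to $S^m_{\rho,\delta}(G,\cL)$ if
$$
\sup_{x\in G}\|\Delta_qX^I\sigma(x)\|_{s+m-\rho a+\delta|I|\to s}<\infty
$$
for all $a\in\bN_0$, $q\in\cQ_a$, $s\in\bR$ and all words $I$. We set $\Psi^m_{\rho,\delta}=\Psi^m_{\rho,\delta}(G,\cL)=\Op S^m_{\rho,\delta}(G,\cL)$, with the topology given by these seminorms.
\end{definition}

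We shall see after Lemma \ref{lem_schur} that countably many $q$ suffice.

It is convenient to isolate the conditions involving $\rho$. Let $\cA^m_\rho$ be the space of all operators $T$, invariant or not, such that
$$
\Delta_qT\in\cO^{m-\rho a}\qquad\text{for all }a\in\bN_0,\ q\in\cQ_a,
$$
with the corresponding seminorms. Then $\sigma\in S^m_{\rho,\delta}$ means that each family $(X^I\sigma(x))_{x\in G}$ is bounded in $\cA_\rho^{m+\delta|I|}$. For $q\in\cQ_a$, the operator $\Delta_q$ maps $\cA^m_\rho$ continuously to $\cA_\rho^{m-\rho a}$.

\subsection{The main step}

For $T=\Op(\sigma)$, set $\nabla^IT=\Op(X^I\sigma)$ and $\nabla_iT=\Op(Y_i\sigma)$. These operations commute with every $\Delta_q$. They are twisted commutators, see \eqref{eq_nabla}. Theorem \ref{thm_main} rests on the following statement.

\begin{theorem}\label{thm_char}
A continuous operator $T:\cD\to C^\infty(G)$ belongs to $\Psi^m_{\rho,\delta}$ if and only if $\nabla^IT\in\cA_\rho^{m+\delta|I|}$ for every word $I$. The seminorms of the $\nabla^IT$ in these spaces define the topology of $\Psi^m_{\rho,\delta}$.
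\end{theorem}

Section \ref{sec_first} shows that the spaces $\cA^m_\rho$ form a filtered algebra. After proving Theorem \ref{thm_char} in Section \ref{sec_char}, we use it in Section \ref{sec_calc} to pass from this algebra to the calculus.

\section{First properties}\label{sec_first}

\subsection{Multiplication of kernels}

All families of operators indexed by $g\in G$ are assumed to be weakly measurable.

\begin{lemma}\label{lem_local}
For each integer $l\ge1$ there are $k$ and $C$ with the following property. Let $\eps\in(0,1]$ and $|s|,|t|\le l$. Let $(T_g)_{g\in G}$ be bounded in some $\cO^\mu$. Let $h_g(x,y)$ be smooth in $(g,x,y)$, vanish unless $x\in gB_\eps$, and satisfy
$$
|(\eps X)_x^I(\eps X)_y^Jh_g(x,y)|\le p_\eps(x^{-1}y)^{-1},\qquad|I|+|J|\le k.
$$
Then the operator $\int h_g\odot T_g\,d_\eps g$, defined on $\cD$, satisfies
$$
\Big\|\int h_g\odot T_g\,d_\eps g\Big\|_{H^s_\eps\to H^t_\eps}
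\le C\sup_g\|T_g\|_{H^s_\eps\to H^t_\eps}.
$$
\end{lemma}

\begin{proof}
For a family $\phi=(\phi_g)$ of smooth functions, put
$$
A(\phi)^2=\max_{|I|\le l}\ \sup_x\int|(\eps X)^I\phi_g(x)|^2d_\eps g.
$$
Define $U_\phi f=(\phi_gf)_g$ and $V_\phi F=\int\phi_gF_g\,d_\eps g$. By \eqref{eq_sobeps}, the Leibniz rule and the Cauchy--Schwarz inequality in $g$, the maps
$$
U_\phi:H^s_\eps\to L^2(d_\eps g;H^s_\eps),\qquad
V_\phi:L^2(d_\eps g;H^s_\eps)\to H^s_\eps
$$
have norm $\lesssim A(\phi)$ when $s=l$. Since $U_\phi^*=V_{\bar\phi}$, the same holds for $s=-l$. Interpolation gives it for $|s|\le l$.

Take $\zeta\in C_c^\infty((-2,2)^n)$ equal to $1$ on $[-1,1]^n$. For $\nu\in\bZ^n$, define $\eta_\nu\in\cD$ by $\eta_\nu(E_\eps(v))=\zeta(v)\mathrm e^{i\nu\cdot v}$ for $v\in(-2,2)^n$, and by zero elsewhere. Expanding $v\mapsto h_g(gE_\eps(v),y)$ in a Fourier series on $[-\pi,\pi]^n$ gives
\begin{equation}\label{eq_fourier}
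h_g(x,y)=\sum_\nu\eta_\nu(g^{-1}x)\,h_{\nu,g}(y).
\end{equation}
Let $k=r(l+n+1)+l$. Integration by parts, with Lemmas \ref{lem_scaling} and \ref{lem_p}, yields
$$
|(\eps X)^Jh_{\nu,g}(y)|\lesssim\langle\nu\rangle^{-l-n-1}p_\eps(y^{-1}g)^{-1},\qquad|J|\le l.
$$
So the family $\psi_\nu=(h_{\nu,g})_g$ has $A(\psi_\nu)\lesssim\langle\nu\rangle^{-l-n-1}$. The family $\phi_\nu=(\eta_\nu(g^{-1}\cdot))_g$ has $A(\phi_\nu)\lesssim\langle\nu\rangle^l$. Our operator equals $\sum_\nu V_{\phi_\nu}\mathbf TU_{\psi_\nu}$, where $(\mathbf TF)_g=T_gF_g$. Summing over $\nu$ proves the lemma.
\end{proof}

Take $\eps=1$, $T_g=T\in\cO^\mu$ and $h_g(x,y)=\theta(g^{-1}x)h(x,y)$. We obtain, for some $k_0=k_0(s,t)$,
\begin{equation}\label{eq_schur}
\|h\odot T\|_{s\to t}\lesssim\|h\|_{(k_0,-N_0)}\|T\|_{s\to t}.
\end{equation}
We say that $h$ vanishes to order $a$ on the diagonal if each function $z\mapsto h(x,xz)$ vanishes to order $a$. For $a,N\in\bN_0$, let
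$$
F_{a,N}=\{q_\alpha:|\alpha|\le a\le[\alpha]\}\cup\{p^{N+a+1}\}\subset\cQ_a.
$$

\begin{lemma}\label{lem_schur}
Given $a,s,t$, there is $k$ such that the following holds for every $N\in\bN_0$. If $h$ vanishes to order $a$ on the diagonal, and $\Delta_qT\in\bigcup_\mu\cO^\mu$ for all $q\in F_{a,N}$, then
$$
\|h\odot T\|_{s\to t}\le C_{a,s,t,N}\,\|h\|_{(k,N)}\max_{q\in F_{a,N}}\|\Delta_qT\|_{s\to t}.
$$
\end{lemma}

\begin{proof}
Apply Taylor's formula to $v\mapsto h(x,xE_1(v))$, with an integral remainder of Euclidean order $a$. The terms with $[\alpha]<a$ vanish. Hence
$$
\chi(x^{-1}y)h(x,y)=\sum_{|\alpha|\le a\le[\alpha]}h_\alpha(x,y)\,q_\alpha(x^{-1}y),
$$
where the $h_\alpha$ are supported in $\{x^{-1}y\in B_1\}$. They satisfy $\|h_\alpha\|_{(k_0,-N_0)}\lesssim\|h\|_{(k,N)}$ for some $k\ge k_0$ depending only on $k_0,a,r$. Next write
$$
(1-\chi(x^{-1}y))h(x,y)=h_\infty(x,y)\,p(x^{-1}y)^{N+a+1}.
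$$
By Lemma \ref{lem_p}, $\|h_\infty\|_{(k_0,-N_0)}\lesssim\|h\|_{(k_0,N)}$. Apply \eqref{eq_schur} to each term.
\end{proof}

Thus only the functions in the sets $F_{a,N}$ need to be tested in the definitions of $S^m_{\rho,\delta}$ and $\cA^m_\rho$. Since $\Delta_q$ is continuous on distribution kernels, $\cA^m_\rho$ is a Fr\'echet space.

\subsection{Examples}

\begin{ex}\label{ex_diff}
For $q\in\cQ_a$, we have $(\Delta_qX^I)f(x)=X_z^I[q(z)f(xz)]_{z=e}$. So $\Delta_qX^I$ is a linear combination of the $X^J$ with $|J|\le|I|-a$, and it is zero if $a>|I|$. Consequently $\sum_{|I|\le m}f_IX^I\in\Psi^m_{1,0}\subset\Psi^m_{\rho,\delta}$ whenever $f_I\in C_b^\infty$.
\end{ex}

\begin{ex}\label{ex_compact}
Let $G$ be compact and $\cL$ a bi-invariant Laplacian, with eigenvalues $\lambda_\pi$. For every $s$,
$$
\|\sigma(x)\|_{s+\mu\to s}=\sup_{\pi\in\widehat G}(1+\lambda_\pi)^{-\mu/2}\|\sigma(x,\pi)\|.
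$$
By \cite[Lemma 5.11]{F}, the entries of Fischer's fundamental difference operators are of the form $\Delta_q$, for finitely many functions $q$. Their only common zero is $e$, and their differentials span the cotangent space there. So the products of $a$ of them generate the ideal $\cQ_a$. By \eqref{eq_schur}, $S^m_{\rho,\delta}(G,\cL)$ is the class $S^m_{\rho,\delta}(G)$ of \cite{F}, with the same topology.
\end{ex}

\begin{ex}\label{ex_Rn}
Let $G=\bR^n$ with its usual Laplacian. Then $\sigma(x)$ is a Fourier multiplier $\sigma(x,\xi)$. The monomial $z^\alpha$ lies in $\cQ_{|\alpha|}$, and $\Delta_{z^\alpha}$ is a constant multiple of $\partial_\xi^\alpha$. Conversely, each $q\in F_{a,N}$ is a finite sum of terms $z^\alpha h(z)$ with $|\alpha|\ge a$ and $\|h\|_{(k,-N_0)}<\infty$ for all $k$. By \eqref{eq_schur}, our class is H\"ormander's class $S^m_{\rho,\delta}(\bR^n\times\bR^n)$.
\end{ex}

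\subsection{A Leibniz formula}

Let $q\in\cQ_a$ and $[\alpha]<a$. The function $q^{(\alpha)}(z)=D_\alpha[q(\cdot\,z)](e)$ is a combination of the $\tilde X^Iq$ with $|I|\le[\alpha]$. Thus $q^{(\alpha)}\in\cQ_{a-[\alpha]}$, and $q^{(0)}=q$.

\begin{lemma}\label{lem_leibniz}
Let $q\in\cQ_a$. For $T_1\in\cA_\rho^{m_1}$ and $T_2\in\cA_0^{m_2}$,
\begin{equation}\label{eq_leibniz}
\Delta_q(T_1T_2)=\sum_{[\alpha]<a}(\Delta_{q_\alpha}T_1)(\Delta_{q^{(\alpha)}}T_2)+R_q(T_1,T_2),
\end{equation}
where $R_q:\cA_\rho^{m_1}\times\cA_0^{m_2}\to\cO^{m_1+m_2-\rho a}$ is bilinear and continuous.
\end{lemma}

\begin{proof}
Expand $\theta(g^{-1}z_1)q(z_1z_2)$ as in \eqref{eq_fourier}, with $\eps=1$, and integrate in $g$. Then apply, in the variable $z_1$, the map $\Pi\varphi=\varphi-\sum_{[\alpha]<a}D_\alpha\varphi(e)\,q_\alpha$. With $\eta_{\nu,g}=\Pi[\eta_\nu(g^{-1}\cdot)]\in\cQ_a$, we get
\begin{equation}\label{eq_tensor}
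q(z_1z_2)=\sum_{[\alpha]<a}q_\alpha(z_1)q^{(\alpha)}(z_2)
+\sum_\nu\int\eta_{\nu,g}(z_1)h_{\nu,g}(z_2)\,dg
\end{equation}
in $C^\infty(G\times G)$.

Fix $k$. By \eqref{eq_N0}, each invariant derivative of $q(z_1z_2)$ is bounded by a constant times a power of $\omega(z_1)\omega(z_2)$. So for some $N$, and for every $N'$,
$$
\|h_{\nu,g}\|_{(k,N)}\lesssim\langle\nu\rangle^{-k-n-1}\omega(g)^N,\qquad
\|\eta_{\nu,g}\|_{(k,N')}\lesssim\langle\nu\rangle^k\omega(g)^{kN_0-N'}.
$$
In the second bound we used that $\Pi$ changes $\eta_\nu(g^{-1}\cdot)$ only for $g$ in a compact set. The integer $k$ in Lemma \ref{lem_schur} does not depend on the exponent of the weight, so we may take $N'=N+(k+1)N_0$. That lemma then shows that
$$
R_q(T_1,T_2)=\sum_\nu\int(\Delta_{\eta_{\nu,g}}T_1)(\Delta_{h_{\nu,g}}T_2)\,dg
$$
converges absolutely in each seminorm of $\cO^{m_1+m_2-\rho a}$, and that $R_q$ is continuous.

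Suppose first that the kernels $\kappa_{1,x},\kappa_{2,x}$ of $T_1,T_2$ are supported in a fixed compact set. Then
\begin{equation}\label{eq_pairing}
\Delta_q(T_1T_2)f(x)=\big\langle\kappa_{1,x}(z_1),\langle\kappa_{2,xz_1}(z_2),\,q(z_1z_2)f(xz_1z_2)\rangle\big\rangle,
\end{equation}
and \eqref{eq_tensor} gives \eqref{eq_leibniz}. In general, let $\chi_R=\chi_0(p/R)$, where $\chi_0\in C_c^\infty(\bR)$ equals $1$ near $0$. For a moderate $q'$ and any $k$, we have $\|(1-\chi_R)q'\|_{(k,N)}\to0$ as $R\to\infty$ if $N$ is large. By Lemma \ref{lem_schur}, $\Delta_{\chi_R}T_1\to T_1$ in $\cA_\rho^{m_1}$ and $\Delta_{\chi_R}T_2\to T_2$ in $\cA_0^{m_2}$. So \eqref{eq_leibniz} passes to the limit, as an identity of distribution kernels.
\end{proof}

\begin{corollary}\label{cor_A}
Composition is continuous $\cA_\rho^{m_1}\times\cA_\rho^{m_2}\to\cA_\rho^{m_1+m_2}$, and the adjoint is continuous on $\cA_\rho^m$.
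\end{corollary}

\begin{proof}
Each term in \eqref{eq_leibniz} lies in $\cO^{m_1+m_2-\rho a}$. For the adjoint, $\Delta_q(T^*)=(\Delta_{q^*}T)^*$ with $q^*(z)=\overline{q(z^{-1})}$, and $q\mapsto q^*$ preserves $\cQ_a$.
\end{proof}

\section{Sobolev boundedness and an equivalent characterisation}\label{sec_char}

\subsection{Gluing operators at one frequency}

\begin{lemma}\label{lem_glue}
Let $m,t\in\bR$. There are $k$ and a continuous seminorm $|\cdot|$ on $\cA^m_\rho$ with the following property. Let $j\in\bN_0$, $\lambda=2^j$ and $\eps=\lambda^{-\delta}$. For every $u\in C_c^k(B_\eps)$, every bounded family $(T_g)$ in $\cA^m_\rho$ and every $f=P_jf$,
$$
\Big\|\int u(g^{-1}\cdot)\,T_gf\,d_\eps g\Big\|_t
\le[u]_k\,\lambda^{m+t}\sup_g|T_g|\ \|f\|_0.
$$
\end{lemma}

\begin{proof}
Call the integral $F$. By mollification we may assume that $u$ is smooth. We normalise $\|f\|_0=1$, and we absorb $[u]_k$ and seminorms of the $T_g$ in the constants. Since $\eps\lambda=\lambda^{1-\delta}\ge1$, we have $\|f\|_{s,\eps}\simeq(\eps\lambda)^s$ for every $s$.

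\emph{Step 1.} It suffices to prove, for every real $t$, that
\begin{equation}\label{eq_goal}
\|F\|_{t,\eps}\lesssim\lambda^m(\eps\lambda)^t.
\end{equation}
Indeed, for $t\ge0$ we have $\Lambda^t\le\eps^{-t}\Lambda_\eps^t$. For $t<0$ we have $\Lambda^t\le\eps^{-t}\Lambda_\eps^t+\Lambda_\eps^{t'}$ for any $t'$. We choose $t'=t/(1-\delta)$, so that $(\eps\lambda)^{t'}=\lambda^t$.

\emph{Step 2.} Let $h_g(x,y)=u(g^{-1}x)/p_\eps(x^{-1}y)$. By Lemmas \ref{lem_scaling} and \ref{lem_p}, it satisfies the hypothesis of Lemma \ref{lem_local} up to a constant factor. For a family $(S_g)$, write $\cG(S_g)=\int h_g\odot S_g\,d_\eps g$. Since $p_\eps=1+\eps^{-b}p$,
$$
F=\cG(T_g)f+\eps^{-b}\,\cG(\Delta_pT_g)f.
$$
This identity is clear on $\cD$ and extends to $H^\infty$ by density. The family $(\Delta_pT_g)$ is bounded in $\cO^{m-\rho b}$, and $\eps^{-b}\lambda^{-\rho b}\le1$ because $\delta\le\rho$. So \eqref{eq_goal} follows once we show, for any family $(S_g)$ bounded in $\cO^\mu$, that
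\begin{equation}\label{eq_goal2}
\|\cG(S_g)f\|_{t,\eps}\lesssim\lambda^\mu(\eps\lambda)^t.
\end{equation}

\emph{Step 3.} Split $S_g=S_gP_++S_gP_-$, where $P_-=1_{[0,1]}(\eps\Lambda)$ and $P_+=1-P_-$. We have $\Lambda_\eps^t\le(\eps\Lambda)^t$ for $t\le0$, and $\Lambda_\eps^t\le1+(\eps\Lambda)^t$ for $t\ge0$. In both cases, for $\varphi\in H^\infty$,
$$
\|S_gP_+\varphi\|_{t,\eps}\lesssim\eps^t\|P_+\varphi\|_{t+\mu}\le\eps^{-\mu}\|\varphi\|_{t+\mu,\eps}.
$$
Moreover $1\le\Lambda_\eps\le\Lambda$, and $\Lambda_\eps=1$ on the range of $P_-$. Hence, for every real $s$,
$$
\|S_gP_-\varphi\|_{t,\eps}\le\|S_gP_-\varphi\|_{|t|}\lesssim\eps^{-|t|-|\mu|}\|\varphi\|_{s,\eps}.
$$
Applying Lemma \ref{lem_local} to the two families gives
$$
\|\cG(S_g)f\|_{t,\eps}\lesssim\eps^{-\mu}(\eps\lambda)^{t+\mu}+\eps^{-|t|-|\mu|}(\eps\lambda)^s.
$$
The first term is $\lambda^\mu(\eps\lambda)^t$. As $\delta<1$, we can choose $s$, independently of $\lambda$, with
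$$
\delta(|t|+|\mu|)+(1-\delta)s\le\mu+(1-\delta)t.
$$
The second term is then at most the first. This proves \eqref{eq_goal2}.
\end{proof}

\subsection{Proof of Theorem \ref{thm_char}}

We have $\Delta_q\nabla^I\Op(\sigma)=\Op(\Delta_qX^I\sigma)$. Both conditions in the theorem are stable under $\Delta_q\nabla^I$, with the same change of order. So it suffices to prove the following two implications, with bounds by seminorms, for $T=\Op(\sigma)$:
\begin{enumerate}
\item[(i)] if $\sigma\in S^m_{\rho,\delta}$, then $T\in\cO^m$;
\item[(ii)] if $\nabla^IT\in\cA_\rho^{m+\delta|I|}$ for all $I$, then $(\sigma(x_0))_{x_0\in G}$ is bounded in $\cO^m$.
\end{enumerate}

We need one remark on the order of choices, because the number $M$ of derivatives in Lemma \ref{lem_repro} depends on $k$. We claim that the integer $k$ of Lemma \ref{lem_glue} can be taken to depend on $t$ and $\delta$ only.

To see this, separate the factor $u$ in the proof of Lemma \ref{lem_local}. Let $\eta_0$ be the function $\eta_\nu$ with $\nu=0$; it equals $1$ on $B_\eps$. Expand the smooth function $\eta_0(g^{-1}x)/p_\eps(x^{-1}y)$ in a Fourier series in $v$, where $x=gE_\eps(v)$, and multiply by $u(g^{-1}x)$. This gives
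$$
\frac{u(g^{-1}x)}{p_\eps(x^{-1}y)}=\sum_\nu(u\eta_\nu)(g^{-1}x)\,h_{\nu,g}(y),
$$
where the $h_{\nu,g}$ do not depend on $u$, and
$$
|(\eps X)^Jh_{\nu,g}(y)|\le C_{J,L}\langle\nu\rangle^{-L}p_\eps(y^{-1}g)^{-1}\qquad\text{for all }J,L.
$$
The maps $U_{\psi_\nu}$ therefore have rapidly decreasing norms on every $H^s_\eps$. The function $u$ enters only through $V_{\phi_\nu}$, where now $\phi_\nu=((u\eta_\nu)(g^{-1}\cdot))_g$. Its norm on $H^t_\eps$ is $\lesssim[u]_l\langle\nu\rangle^l$ for any integer $l\ge|t|$. The target indices used in Lemma \ref{lem_glue} are $t$ and $t/(1-\delta)$. So that lemma holds, for every $m$, with
\begin{equation}\label{eq_k}
k=\lceil|t|/(1-\delta)\rceil.
\end{equation}

Now fix $t$ and take $k$ from \eqref{eq_k}. For $\lambda=2^j$ and $\eps=\lambda^{-\delta}$, take $M$ and the $u_I$ from Lemma \ref{lem_repro}.

\emph{Proof of (i).} Since $H^\infty\subset C_b^\infty$, the formula $Tf(x)=(\sigma(x)f)(x)$ defines a continuous map $H^\infty\to L^\infty$. For fixed $x$ and $f\in\cD$, apply Lemma \ref{lem_repro} to $\varphi(z)=(\sigma(xz)f)(x)$ and put $g=xz$. With $\check u(z)=u(z^{-1})$, we get
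$$
Tf(x)=\sum_{|I|\le M}\eps^{|I|}\int\check u_I(g^{-1}x)\,\big((X^I\sigma)(g)f\big)(x)\,d_\eps g.
$$
This extends to $f\in H^\infty$ by continuity. The family $((X^I\sigma)(g))_g$ is bounded in $\cA_\rho^{m+\delta|I|}$, and $\eps^{|I|}\lambda^{\delta|I|}=1$. Lemma \ref{lem_glue} gives $\|TP_j\|_{0\to t}\lesssim\lambda^{m+t}$. As $t$ is arbitrary, Lemma \ref{lem_dyadic} proves (i).

\emph{Proof of (ii).} The formula $\sigma(x_0)f(x)=T(f(xx_0^{-1}\cdot))(x_0)$ shows that $\sigma(x_0)$ is continuous $H^\infty\to L^\infty$. For an operator $S$ and $g\in G$, let $S^{(g)}f(x)=S(f(g^{-1}\cdot))(gx)$. This replaces the kernel $\kappa_x$ by $\kappa_{gx}$, and it preserves all seminorms of $\cA^\mu_\rho$.

Let $\Delta_G$ be the modular function, so that $\int\psi(z)\,dz=\int(\Delta_G\psi)(g^{-1}x)\,dg$ for all $x$. Set $u'_I(z)=\Delta_G(z)u_I(z)$; then $[u'_I]_k\lesssim1$. Apply Lemma \ref{lem_repro} to $\varphi(z)=\langle\kappa_{x_0z},f(x\,\cdot)\rangle$ and put $z=g^{-1}x$. We get
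$$
\sigma(x_0)f(x)=\sum_{|I|\le M}\eps^{|I|}\int u'_I(g^{-1}x)\,(\nabla^IT)^{(x_0g^{-1})}f(x)\,d_\eps g,
$$
first for $f\in\cD$ and then for $f\in H^\infty$. Lemmas \ref{lem_glue} and \ref{lem_dyadic} apply as before, uniformly in $x_0$. \qed

\medskip

The operations $\nabla^I$ act continuously on distribution kernels. Hence Theorem \ref{thm_char} shows that $\Psi^m_{\rho,\delta}$ is a Fr\'echet space, continuously included in $\cO^m$. This is property (5) of Definition \ref{def_calculus}. Property (1) is clear, and property (4) is Example \ref{ex_diff}.

\section{The calculus}\label{sec_calc}

Define functions $c_{il}$ by $\Ad(z^{-1})Y_i=\sum_lc_{il}(z)Y_l$. They are moderate by \eqref{eq_N0}. At $z=e$, the derivative $X^J\Ad(z^{-1})Y_i$ is an iterated bracket lying in $\fg_{w_i+|J|}$. Therefore $c_{il}\in\cQ_{(w_l-w_i)_+}$. Differentiating $Tf(x)=\langle\kappa_x,f(x\,\cdot)\rangle$ gives
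\begin{equation}\label{eq_nabla}
\nabla_iT=Y_iT-\sum_l(\Delta_{c_{il}}T)Y_l.
\end{equation}
Since $\delta\le\rho$, we also have
\begin{equation}\label{eq_weights}
\delta w_l-\rho(w_l-w_i)_+\le\delta w_i.
\end{equation}

Let $\cB^m_0=\cA^m_\rho$, and define recursively, with the natural topologies,
$$
\cB^m_{k+1}=\{T\in\cB^m_k:\nabla_iT\in\cB_k^{m+\delta w_i}\text{ for }1\le i\le n\}.
$$
For $q\in\cQ_a$, the operator $\Delta_q$ maps $\cB^m_k$ continuously to $\cB_k^{m-\rho a}$. Each $Y_i$ is a combination of the $X^I$ with $|I|\le w_i$, and each $X_j$ is a combination of the $Y_i$ with $w_i=1$. So Theorem \ref{thm_char} says that $\Psi^m_{\rho,\delta}=\bigcap_k\cB^m_k$, topologies included.

\subsection{Adjoint}

\begin{proposition}
The map $T\mapsto T^*$ is continuous from $\Psi^m_{\rho,\delta}$ to itself.
\end{proposition}

\begin{proof}
For $V\in\fg$, let $\mathbf D_V=\tilde V_x+\tilde V_y$. This vector field on $G\times G$ annihilates functions of $x^{-1}y$ and commutes with the exchange of $x$ and $y$. If $T$ has Schwartz kernel $K$, then $\nabla_iT$ has kernel $\mathbf D_{\Ad(x)Y_i}K$. Let $K^*$ be the kernel of $T^*$. Then $(\nabla_lT)^*$ has kernel $\mathbf D_{\Ad(y)Y_l}K^*$. Since $\Ad(x)Y_i=\sum_lc_{il}(x^{-1}y)\Ad(y)Y_l$, we obtain
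$$
\nabla_i(T^*)=\sum_l\Delta_{c_{il}}\big((\nabla_lT)^*\big).
$$
The adjoint is continuous on every $\cB^m_0$, by Corollary \ref{cor_A}. If it is continuous on every $\cB^m_k$, this formula and \eqref{eq_weights} show that it is continuous on every $\cB^m_{k+1}$.
\end{proof}

\subsection{Composition}

\begin{proposition}\label{prop_comp}
Composition is continuous $\Psi^{m_1}_{\rho,\delta}\times\Psi^{m_2}_{\rho,\delta}\to\Psi^{m_1+m_2}_{\rho,\delta}$.
\end{proposition}

\begin{proof}
We have $c_{ij}(z_1z_2)=\sum_lc_{il}(z_1)c_{lj}(z_2)$. By \eqref{eq_pairing} and the approximation which follows it,
$$
\Delta_{c_{ij}}(T_1T_2)=\sum_l(\Delta_{c_{il}}T_1)(\Delta_{c_{lj}}T_2)
$$
for $T_1\in\cA_\rho^{m_1}$ and $T_2\in\cA_\rho^{m_2}$. Inserting this in \eqref{eq_nabla} gives
\begin{equation}\label{eq_product}
\nabla_i(T_1T_2)=(\nabla_iT_1)T_2+\sum_l(\Delta_{c_{il}}T_1)(\nabla_lT_2).
\end{equation}
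Composition is continuous $\cB_k^{m_1}\times\cB_k^{m_2}\to\cB_k^{m_1+m_2}$ for $k=0$ and all orders, by Corollary \ref{cor_A}. By \eqref{eq_product} and \eqref{eq_weights}, this property passes from $k$ to $k+1$.
\end{proof}

This completes the proof of Part (1) of Theorem \ref{thm_main}.

\subsection{Inverses}

In this subsection $G$ has polynomial growth. Let $\phi(x)=\int(|xz|-C)_+\theta(z)\,dz$, with $C$ so large that $\phi=0$ on $B_1$. Then $1+\phi\simeq\omega$, and $X^J\phi$ is bounded for $|J|\ge1$. Consider the functions
\begin{equation}\label{eq_psi}
\psi(x)=R\arctan\big(\phi(g^{-1}x)/R\big),\qquad g\in G,\ R\ge1.
\end{equation}
Each lies in $C_b^\infty$. For $|J|\ge1$, the derivative $X^J\psi$ is bounded uniformly in $g$ and $R$.

\begin{lemma}\label{lem_decay}
Let $S\in\cO^\mu$. Suppose that for each $N$ the operators $\ad_\psi^NS$, with $\psi$ as in \eqref{eq_psi}, form a bounded subset of $\cO^\mu$. Then $S\in\cA_0^\mu$, with seminorms controlled by these bounds.
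\end{lemma}

\begin{proof}
Let $R\to\infty$ in $(1-\ad_\psi)^NS$. The kernels converge as distributions, so the operators
$$
T_g=\big(1-\phi(g^{-1}x)+\phi(g^{-1}y)\big)^N\odot S
$$
are bounded in $\cO^\mu$. Given $q\in\cQ_0$, set
$$
h_g(x,y)=\theta(g^{-1}x)\,q(x^{-1}y)\,\big(1+\phi(g^{-1}y)\big)^{-N}.
$$
Since $\theta\phi=0$, we have $\Delta_qS=\int h_g\odot T_g\,dg$. For any given $k$ and for $N$ large, $h_g$ satisfies the hypothesis of Lemma \ref{lem_local} with $\eps=1$, up to a constant factor. That lemma gives the result.
\end{proof}

\begin{proposition}\label{prop_inverse}
If $T\in\Psi^m_{\rho,\delta}$ is bijective $H^{s+m}\to H^s$ for all $s$, then $T^{-1}\in\Psi^{-m}_{\rho,\delta}$.
\end{proposition}

\begin{proof}
By the open mapping theorem, $S=T^{-1}\in\cO^{-m}$. The operators $\ad_\psi^NT=(\psi(x)-\psi(y))^N\odot T$ are bounded in $\cO^m$, by Lemma \ref{lem_schur} with $a=0$. Iterating $\ad_\psi S=-S(\ad_\psi T)S$ and applying Lemma \ref{lem_decay} gives $S\in\cA_0^{-m}$.

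Next we show by induction on $a$ that $\Delta_qS\in\cO^{-m-\rho a}$ for $q\in\cQ_a$. The case $a=0$ has just been proved. For $a\ge1$ we have $\Delta_q(TS)=0$, so Lemma \ref{lem_leibniz} gives
$$
\Delta_qS=-S\Big(\sum_{0<[\alpha]<a}(\Delta_{q_\alpha}T)(\Delta_{q^{(\alpha)}}S)+R_q(T,S)\Big).
$$
The bracket lies in $\cO^{-\rho a}$ by the induction hypothesis. Thus $S\in\cB_0^{-m}$.

Finally, \eqref{eq_product} applied to $ST=1$ gives
$$
\nabla_iS=-\sum_l(\Delta_{c_{il}}S)(\nabla_lT)S.
$$
If $S\in\cB_k^{-m}$, the right-hand side lies in $\cB_k^{-m+\delta w_i}$, by \eqref{eq_weights} and the proof of Proposition \ref{prop_comp}. Hence $S\in\cB_k^{-m}$ for all $k$.
\end{proof}

Together with Proposition \ref{prop_powers}, this proves Part (2) of Theorem \ref{thm_main}.

\section{Commutators and H\"ormander's classes}\label{sec_horm}

For $U\subset G$ open, let $\Psi^m_c(U)$ be the set of operators in $\Psi^m_{\rho,\delta}(G,\cL)$ whose Schwartz kernel is compactly supported in $U\times U$.

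\subsection{Commutator characterisation}

Here $\cL$ is elliptic. Then orders of vanishing have their usual meaning, and $H^s$ is locally the usual Sobolev space. In particular, for compactly supported kernels, membership of $\cO^\mu$ depends only on the smooth structure of $U$.

\begin{lemma}\label{lem_comm}
Let $T$ have a kernel compactly supported in $U\times U$. Then $T\in\Psi^m_c(U)$ if and only if
\begin{equation}\label{eq_comm}
h\odot(\ad_{Z_1}\cdots\ad_{Z_l}T)\in\cO^{m-\rho a+\delta l}
\end{equation}
for all $a,l\in\bN_0$, all $h\in C^\infty(U\times U)$ vanishing to order $a$ on the diagonal, and all right-invariant vector fields $Z_1,\dots,Z_l$. If $\rho+\delta\ge1$, then \eqref{eq_comm} holds for $T\in\Psi^m_c(U)$ and all smooth vector fields $Z_1,\dots,Z_l$ on $U$.
\end{lemma}

\begin{proof}
We may cut $h$ off outside a compact set. By Lemma \ref{lem_schur}, condition \eqref{eq_comm} for all $a$ and $h$ then means that $\ad_{Z_1}\cdots\ad_{Z_l}T\in\cA_\rho^{m+\delta l}$. For right-invariant $Z$, differentiating $\langle\kappa_x,f(x\,\cdot)\rangle$ gives $\ad_Z\Op(\sigma)=\Op(Z\sigma)$. The left-invariant and the right-invariant differential operators of order at most $l$ are combinations of each other with smooth coefficients. Moreover $\sigma(x)=0$ for $x$ outside a compact set, and multiplication by a function in $\cD$ preserves $\cA^\mu_\rho$. So the first statement follows from Theorem \ref{thm_char}.

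By this statement, $\ad_{\tilde Y_i}$ maps $\Psi^m_c(U)$ to $\Psi_c^{m+\delta}(U)$. For $\xi\in C^\infty(U)$, we have $\ad_\xi T=(\xi(x)-\xi(y))\odot T$ and $[\ad_Z,\ad_\xi]=\ad_{Z\xi}$. Hence $\ad_\xi$ maps $\Psi^m_c(U)$ to $\Psi_c^{m-\rho}(U)$.

Now let $Z=\sum_i\xi_i\tilde Y_i$ be any smooth vector field on $U$. Then
$$
\ad_ZT=\sum_i\big(\xi_i\ad_{\tilde Y_i}T+(\ad_{\xi_i}T)\tilde Y_i\big).
$$
We may insert cut-off functions, so that $\xi_i$ and $\tilde Y_i$ become operators of orders $0$ and $1$ in the calculus. By Proposition \ref{prop_comp}, $\ad_ZT\in\Psi_c^{m+\max(\delta,1-\rho)}(U)$. If $\rho+\delta\ge1$, this order is $m+\delta$, and the second statement follows by iteration.
\end{proof}

\subsection{Rigidity for $\rho+\delta<1$}

Below the line $\rho+\delta=1$, the calculus recognises the right-invariant vector fields.

\begin{proposition}\label{prop_rigid}
Let $\cL$ be elliptic and $\rho+\delta<1$. Let $Z$ be a smooth vector field on a connected open set $U$. If $\ad_ZT$ is bounded $H^\delta\to L^2$ for every $T\in\Psi^0_c(U)$, then $Z$ is the restriction of a right-invariant field.
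\end{proposition}

\begin{proof}
Write $Z=\sum_i\xi_i\tilde Y_i$ and fix $x_0\in U$. Take $\varphi\in C_c^\infty(U)$ equal to $1$ on an open neighbourhood $U_1$ of $x_0$, and an open neighbourhood $U_0\Subset U_1$ of $x_0$. Let $V\in\fg$ be so small that $\overline{U_0}\exp(tV)\subset U_1$ for $0\le t\le1$. Let $\psi\in C_c^\infty(\fg)$ have small support and integral $1$. For $\lambda\ge1$, set $g_\lambda=\exp(\lambda^{-\rho}V)$ and
$$
A_\lambda f(x)=\int_\fg\psi(W)\,f\big(xg_\lambda\exp(W/\lambda)\big)\,dW.
$$

\emph{Step 1: the $A_\lambda$ are bounded in $\Psi^0_{\rho,\delta}$.} The operator $A_\lambda$ is left-invariant. Its kernel $\kappa^\lambda$ is supported in a set of measure $O(\lambda^{-n})$ on which $|z|\lesssim\lambda^{-\rho}$, and its derivatives of order $l$ are $O(\lambda^{n+l})$. On that set, the derivatives of order $l$ of $q\in\cQ_a$ are $O(\lambda^{-\rho(a-l)_+})$, hence $O(\lambda^{l-\rho a})$. So the derivatives of order $l$ of $q\kappa^\lambda$ have $L^1$ norm $O(\lambda^{l-\rho a})$.

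Since $\cL$ is elliptic, right translations by elements of a compact set are uniformly bounded on each $H^s$. Since $\Lambda^{2a}$ is a differential operator of order $2a$, we obtain
$$
\|\Delta_qA_\lambda\|_{s\to s}\lesssim\lambda^{-\rho a},\qquad
\|\Delta_qA_\lambda\|_{s\to s+2a}\lesssim\lambda^{2a-\rho a}.
$$
Interpolation gives $\|\Delta_qA_\lambda\|_{s\to s+\rho a}\lesssim1$, as required.

\emph{Step 2: a uniform commutator bound.} The operators $T_\lambda=\varphi A_\lambda\varphi$ are bounded in the closed subspace of $\Psi^0_{\rho,\delta}$ formed by the operators with kernel supported in $\supp\varphi\times\supp\varphi$. The closed graph theorem, applied to $\ad_Z$ on this Fr\'echet space, gives
\begin{equation}\label{eq_unif}
\|\ad_ZT_\lambda\|_{\delta\to0}\lesssim1.
\end{equation}

\emph{Step 3: testing.} Let $\vartheta\in C^\infty(G)$ be real and let $f_\lambda=\varphi\,\mathrm e^{i\lambda\vartheta}$. Then $\|f_\lambda\|_\delta\lesssim\lambda^\delta$. The fields $\tilde Y_l$ commute with $A_\lambda$. For $x\in U_0$, write $y=xg_\lambda$ and $y_W=y\exp(W/\lambda)$. For large $\lambda$, uniformly in $x\in U_0$,
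\begin{align*}
(\ad_ZT_\lambda)f_\lambda(x)
&=\sum_l\int\psi(W)\big(\xi_l(x)-\xi_l(y_W)\big)\tilde Y_lf_\lambda(y_W)\,dW\\
&=i\lambda\,\mathrm e^{i\lambda\vartheta(y)}\gamma(y)\sum_l\big(\xi_l(x)-\xi_l(y)\big)\tilde Y_l\vartheta(y)+O(1),
\end{align*}
where $\gamma(y)=\int\psi(W)\mathrm e^{iW\vartheta(y)}dW$. Replacing $\vartheta$ by a small multiple, we may assume $|\gamma|\ge\frac12$ on $U_1$. Then \eqref{eq_unif} gives
$$
\Big\|\sum_l\lambda^\rho\big(\xi_l(x)-\xi_l(xg_\lambda)\big)\tilde Y_l\vartheta(xg_\lambda)\Big\|_{L^2(U_0)}
\lesssim\lambda^{\rho+\delta-1}\longrightarrow0.
$$

If $\rho>0$, it follows that $\sum_l(V\xi_l)\tilde Y_l\vartheta=0$ on $U_0$. The direction of $d\vartheta(x_0)$ is arbitrary, so $V\xi_l(x_0)=0$ for each $l$. If $\rho=0$, the same argument gives $\xi_l(x_0\exp V)=\xi_l(x_0)$. In both cases $V$ is any small vector, so $d\xi_l(x_0)=0$. As $x_0$ is arbitrary and $U$ is connected, the $\xi_l$ are constant.
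\end{proof}

\begin{corollary}\label{cor_diffeo}
Let $\cL$ and $\cL'$ be elliptic on $G$ and $G'$. Let $\Phi:U\to U'$ be a diffeomorphism between connected open subsets of these groups.
\begin{enumerate}
\item If $\rho+\delta\ge1$ or $\Phi$ is affine, then $\Phi$ carries $\Psi^m_c(U)$ onto $\Psi^m_c(U')$ for all $m$.
\item If $\rho+\delta<1$ and $\Phi$ carries $\Psi^0_c(U)$ into $\Psi^0_c(U')$, then $\Phi$ is affine.
\end{enumerate}
\end{corollary}

\begin{proof}
In both cases of (1), $\Phi$ preserves the criterion of Lemma \ref{lem_comm}. For (2), let $Z$ be the pull-back of a right-invariant field of $G'$. By Lemma \ref{lem_comm} on $G'$, it satisfies the hypothesis of Proposition \ref{prop_rigid}, so it is right-invariant. As $\dim G=\dim G'$, every right-invariant field on $U$ arises in this way.
\end{proof}

\subsection{Proof of Parts (3) and (4) of Theorem \ref{thm_main}}

If $\cL$ is elliptic, Part (3) is Corollary \ref{cor_diffeo} with $G'=\bR^n$, by Example \ref{ex_Rn}. Indeed, an affine chart forces the right-invariant fields to commute, so that $G$ is abelian.

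Suppose that $\cL$ is not elliptic, so that some $w_i\ge2$. Take $\varphi\in C_c^\infty(U)$ equal to $1$ near a point $x_0$. The operator $\varphi Y_i$ has order $1$ in H\"ormander's calculus. With $\zeta_0$ as in Lemma \ref{lem_repro}, define $f_\eps\in C_c^\infty(x_0B_\eps)$ by $f_\eps(x_0E_\eps(v))=v_i\zeta_0(v)$. By Lemma \ref{lem_scaling}, $\|f_\eps\|_1\lesssim\eps^{Q/2-1}$. The function $\eps^{w_i}Y_if_\eps$ equals $1$ at $x_0$ and has bounded gradient in $v$. Hence $\|\varphi Y_if_\eps\|_0\gtrsim\eps^{Q/2-w_i}$ for small $\eps$. So $\varphi Y_i\notin\cO^1$, and the classes do not agree. This proves Part (3).

In Part (4), the diffeomorphism $\Phi$ is affine by Corollary \ref{cor_diffeo}. It therefore intertwines the flows of right-invariant fields: for each $Y\in\fg$ there is $Y'$ with $\Phi(\exp(Y)x)=\exp(Y')\Phi(x)$ for all $x$. Since $G$ is generated by exponentials, $F(g)=\Phi(gx)\Phi(x)^{-1}$ does not depend on $x$. Thus $F$ is a homomorphism and $\Phi(g)=F(g)\Phi(e)$. As $\Phi$ is a diffeomorphism, $F$ is an isomorphism of Lie groups. \qed

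\appendix

\section{Powers of the sub-Laplacian}\label{sec_powers}

The following result completes Part (2) of Theorem \ref{thm_main}. It also shows that, on every group, the calculus contains all powers of $\Lambda$ up to smoothing operators. Let $\cO^{-\infty}=\bigcap_\mu\cO^\mu$.

\begin{proposition}\label{prop_powers}
For every $m\in\bR$ we have $\Lambda^m\in\Psi^m_{1,0}+\cO^{-\infty}$. If $G$ has polynomial growth, then $\Lambda^m\in\Psi^m_{1,0}$.
\end{proposition}

\begin{proof}
By Example \ref{ex_diff} and Proposition \ref{prop_comp}, it suffices to treat $m=-2\gamma$ with $0<\gamma<1$. Let $\cQ'=\cQ_0$ if $G$ has polynomial growth, and $\cQ'=\mathbb C+\cD$ otherwise. Both spaces are stable under the $\tilde X_j$. For $\tau\ge0$, let $R_\tau=(\Lambda^2+\tau)^{-1}$. We claim that, for $q\in\cQ'\cap\cQ_a$ and uniformly in $\tau$,
\begin{equation}\label{eq_res}
\Delta_qR_\tau\text{ is bounded in }\cO^{-a-2},\qquad
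\tau\Delta_qR_\tau\text{ is bounded in }\cO^{-a}.
\end{equation}

Consider first $a=0$. For $q=1$ the claim follows from the spectral theorem, and for $q\in\cD$ it then follows from \eqref{eq_schur}. For polynomial growth we use Lemma \ref{lem_decay}. Indeed, $\ad_\psi^NR_\tau$ is a linear combination of terms consisting of $R_\tau$ followed by factors $(\ad_\psi^l\cL)R_\tau$ with $l\ge1$, and these factors are bounded in $\cO^0$.

Now let $a\ge1$. Differentiating Schwartz kernels gives $\Delta_q(X_jT)=X_j\Delta_qT+\Delta_{\tilde X_jq}T$. Applying $\Delta_q$ to $(\Lambda^2+\tau)R_\tau=1$ therefore yields
$$
\Delta_qR_\tau=R_\tau\sum_j\Big((2X_j-\beta_j)\Delta_{\tilde X_jq}R_\tau+\Delta_{\tilde X_j^2q}R_\tau\Big).
$$
This proves \eqref{eq_res} by induction on $a$.

Since $\Lambda^{-2\gamma}=\frac{\sin\pi\gamma}\pi\int_0^\infty\tau^{-\gamma}R_\tau\,d\tau$, the two bounds in \eqref{eq_res} give
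$$
\|(\Delta_q\Lambda^{-2\gamma})P_j\|_{0\to t}
\lesssim2^{j(t-a)}\int_0^\infty\tau^{-\gamma}\min(4^{-j},\tau^{-1})\,d\tau
\lesssim2^{j(t-a-2\gamma)}.
$$
By Lemma \ref{lem_dyadic}, $\Delta_q\Lambda^m\in\cO^{m-a}$ for all $q\in\cQ'\cap\cQ_a$. As $\Lambda^m$ is left-invariant, this settles the case of polynomial growth. In the other case it shows that $\Delta_\chi\Lambda^m\in\Psi^m_{1,0}$. It also shows that $\Delta_{1-\chi}\Lambda^m\in\cO^{-\infty}$, because $1-\chi\in\cQ'\cap\cQ_a$ for all $a$.
\end{proof}

\end{document}
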